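# Xiao's conjecture for plane curves of every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a non-isotrivial fibred surface whose general fibre is a smooth plane curve of degree $d\ge5$. We prove that the unitary summand of its Hodge bundle has rank at most $\lfloor (d-1)^2/4\rfloor$, and that this is sharp for every $d$. We also prove that its relative irregularity is at most $\lfloor (d-2)^2/4\rfloor+2$, which is within $2$ of the optimum. This establishes the modified Xiao conjecture for plane curves of every degree $d\ge5$, and Xiao's original inequality for $d\ge7$.

## 1. Introduction

Let $f:S\to B$ be a non-isotrivial fibration of a smooth complex projective surface, with fibres of genus $g$. Let $q_f=h^{1,0}(S)-g(B)$, and let $u_f$ be the rank of the flat unitary summand in Fujita's decomposition of $f_*\omega_{S/B}$. Then $q_f\le u_f$.

**Known results.** Xiao proved that $q_f\le(5g+1)/6$ in general [X1], and that $q_f\le(g+1)/2$ when $B=\mathbb P^1$ [X2]. He conjectured the second inequality for every base. After the counterexamples of [Pi] and [AP], the conjecture was modified in [BGN] to
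$$q_f\le\lceil (g+1)/2\rceil .$$
This is known for hyperelliptic and bielliptic fibres [Cai], and for fibres of maximal Clifford index [BGN].

Suppose that the general fibre is a smooth plane curve of degree $d\ge5$, so that $g=(d-1)(d-2)/2$. Favale, Naranjo and Pirola [FNP] proved $q_f\le g-(d-3)$. González-Alonso, Stoppino and Torelli [GST] strengthened this to $u_f\le g-(d-3)$. The bound $(5g+1)/6$ also holds for $u_f$; see [GST, §1]. To my knowledge these are the best previous bounds, and they give the conjecture only for $d=5$.

**New results.** In both theorems, $f$ is non-isotrivial and its general fibre is a smooth plane curve of degree $d\ge5$.

**Theorem A.** *One has*
$$u_f\le\left\lfloor \frac{(d-1)^2}4\right\rfloor .$$
*For every $d\ge5$, equality holds for some $f$.*

**Theorem B.** *One has*
$$q_f\le\left\lfloor \frac{(d-2)^2}4\right\rfloor+2 .$$
*For $d=6$, equality holds for some $f$. For every $d\ge5$ there is an $f$ with $q_f\ge\lfloor (d-2)^2/4\rfloor$.*

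Since $g=2\lfloor (d-2)^2/4\rfloor+\lfloor (d-1)/2\rfloor$, we obtain the following.

**Corollary.** *The modified Xiao conjecture holds for fibrations in smooth plane curves of every degree $d\ge5$. Xiao's original inequality $q_f\le(g+1)/2$ holds for $d\ge7$ and can fail for $d=6$.*

I do not determine whether the summand $2$ in Theorem B is needed for $d\neq6$.

**Method.** As in [FNP], we work with the Jacobian ideal. The rank estimate of [FNP] for a first-order deformation is sharp, so we use in addition that the relevant forms are preserved by the Gauss–Manin connection. Theorem A follows by filtering these forms by their order along a general line. This device is familiar from generic initial ideals [Gr] and the numerical character of [GP].

For $d\ge7$ the sharp bound of Theorem A exceeds the conjectured bound for $q_f$. Theorem B therefore requires the rational structure on cohomology. We describe the nearly extremal families and then exclude them arithmetically.

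## 2. Flat subbundles and the Jacobian ideal

Put $R=\mathbb C[x,y,z]$, $n=d-3$, $m_+=\max(m,0)$, and
$$T=\left\lfloor \frac{(d-2)^2}4\right\rfloor=\sum_{j\ge0}(n-2j)_+ .$$
Then
$$g-T=\left\lfloor \frac{(d-1)^2}4\right\rfloor=\sum_{j\ge0}(n+1-2j)_+ .$$

Over a small disc in $B$ with coordinate $t$, write the fibres as $C_t=\{F=0\}$, where $F\in R_d$ depends holomorphically on $t$. A dot denotes $\partial/\partial t$. We shrink the disc freely, so that ranks are constant and choices are holomorphic. We use the same letter for a bundle on the disc and for its general fibre.

A *flat subbundle* is a subbundle $W\subset H^{1,0}(C_t)$ preserved by the Gauss–Manin derivative $\nabla=\nabla_{\partial/\partial t}$. The unitary summand is a flat subbundle, and for semistable $f$ it is the largest one ([CD], [GST, §2.1]).

The *fixed part* is the largest flat subbundle $W$ such that $W\oplus\overline W$ is defined over $\mathbb Q$. It is preserved by fibrewise automorphisms of the family. It contains the restrictions of the holomorphic 1-forms on $S$, so its rank is at least $q_f$.

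Let
$$J=(F_x,F_y,F_z),\qquad G=\dot F,\qquad I=(J:G).$$
Non-isotriviality gives $G\notin J$. We allow $t$-dependent linear changes of coordinates and rescalings of $F$, since these modify $G$ only by elements of $J$.

By Macaulay's theorem, $R/J$ is Artinian Gorenstein with socle degree $3d-6$. Hence $R/I$ is Artinian Gorenstein with socle degree $2n$. The Hilbert function of a graded Artinian Gorenstein quotient of $R$ is nondecreasing up to half its socle degree [St, Theorem 4.2]. Therefore
$$\dim I_n-\dim I_{n-1}\le n+1. \tag{1}$$

The syzygies of $F_x,F_y,F_z$ are generated by the Koszul syzygies, whose coefficients have degree $n+2$. Thus, for $A\in I_k$ with $k\le n$, there is a unique vector field $\theta_A$ on $\mathbb C^3$ with coefficients in $R_{k+1}$ such that
$$AG=\theta_A(F).$$

Identify $A\in R_n$ with $\omega_A=\operatorname{Res}(A\Omega/F)\in H^{1,0}(C_t)$, where $\Omega$ is the contraction of $dx\wedge dy\wedge dz$ with the Euler field. By Griffiths' reduction of pole order [Vo, Ch. 6], $\nabla\omega_A$ is holomorphic exactly when $A\in I_n$, and in that case
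$$\nabla A=\dot A-\operatorname{div}\theta_A. \tag{2}$$
In particular every flat subbundle lies in $I_n$. We may assume $I_n\ne0$.

Define a rank three bundle on $\mathbb P^2$ by
$$0\to\mathcal S\to\mathcal O(n)\oplus\mathcal O(n+1)^3\xrightarrow{(A,\theta)\mapsto AG-\theta(F)}\mathcal O(2n+3)\to0 .$$
Then $c_1(\mathcal S)=2n$, and $H^0(\mathcal S(-j))=I_{n-j}$ for $j\ge0$.

Let $P$ be a nonzero form of least degree in $I$, and put
$$a=\deg P,\qquad b=n+1-a .$$
Thus $1\le a\le n$. Throughout, $L=\{\ell=0\}$ denotes a general line, independent of $t$.

**Lemma 1.**

1. At a general point $p$ of each component of $\{P=0\}$, one has $\theta_P(p)\notin\mathbb Cp$. The forms $P$ and $\theta_P(\ell)$ have no common zero on $L$.
2. If $A\in I_k$, $k\le n$, and $P\theta_A=A\theta_P$, then $P\mid A$. Moreover $I_k=PR_{k-a}$ for $k\le n-a$.

*Proof.* (1) Suppose $\theta_P(p)=c(p)p$ along a component. Euler's formula gives $0=\theta_P(F)(p)=d\,c(p)F(p)$. Since $F$ is irreducible of degree greater than $a$, the field $\theta_P$ vanishes on that component. Dividing $PG=\theta_P(F)$ by the equation of the component contradicts the minimality of $a$.

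It follows that the pairs $(p,L)$ with $P(p)=\ell(p)=\ell(\theta_P(p))=0$ form a set of dimension at most one. This gives the second assertion.

(2) By (1), no factor of $P$ divides $\theta_P$, which gives the first assertion. If $k\le n-a$, then $P\theta_A-A\theta_P$ is a syzygy with coefficients of degree at most $n+1$, so it is zero. ∎

## 3. The bound for flat subbundles

Write $V=H^0(\mathcal O_L(1))$. The *generic rank* of a space of sections is the rank of the subsheaf it generates.

**Lemma 2.** Let $N\neq0$ be a space of sections of a vector bundle on $L$, of generic rank $\rho$. Then $\dim VN\ge\dim N+\rho$. If $\dim VN=\dim N+1$, then $N=\sigma\cdot H^0(\mathcal O_L(k))$ for some twisted section $\sigma$, where $k=\dim N-1$.

*Proof.* The kernel of the evaluation map on $N\otimes\mathcal O_L$ is a sum of $\dim N-\rho$ line bundles $\mathcal O(-e_i)$ with $e_i\ge1$. The kernel of $V\otimes N\to VN$ has dimension $\#\{i:e_i=1\}$. This gives the inequality. If $\dim VN=\dim N+1$, then $\rho=1$ and all $e_i=1$. The image of the evaluation map is then a line bundle of degree $\dim N-1$. ∎

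Let $M$ be a space of sections of a vector bundle $\mathcal V$ on $\mathbb P^2$. Define
$$M_j=\{\,s|_L : s\in H^0(\mathcal V(-j)),\ \ell^js\in M\,\}.$$
Then $\dim M=\sum_j\dim M_j$.

**Lemma 3.** For general $L$, one has $VM_{j+1}\subset M_j$.

*Proof.* The spaces $M\cap\ell^{j+1}H^0(\mathcal V(-j-1))$ form a vector bundle near a general $\ell$. Given a linear form $\lambda$, extend $\ell^{j+1}s\in M$ to a family $(\ell+\epsilon\lambda)^{j+1}s_\epsilon\in M$. Differentiating at $\epsilon=0$ gives $\lambda s|_L\in M_j$. ∎

Fix a flat subbundle $W\subset I_n=H^0(\mathcal S)$. Apply this construction to $W$ and to $N=I_n$, both viewed as spaces of sections of $\mathcal S$. Put
$$w_j=\dim W_j,\qquad s_j=\dim N_j=\dim I_{n-j}-\dim I_{n-j-1}.$$
Clearly $w_j\le s_j$.

If $N_j$ has generic rank at least two, Lemmas 2 and 3 and (1) give $s_j\le n+1-2j$. If it has generic rank one, Lemma 1 gives $I_{n-j}=PR_{n-j-a}$, so $s_j=b-j$. Consequently
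$$s_j\le(n+1-2j)_+\quad(j\le a),\qquad s_j=(b-j)_+\quad(j\ge a). \tag{3}$$
When $a<b$, summing gives
$$\dim I_n/PR_{n-a}=\sum_{j<a}\bigl(s_j-(b-j)\bigr)\le\sum_{j<a}(a-j)=\binom{a+1}2. \tag{4}$$

Let $U=\{E\in R_{n-a}:PE\in W\}$, a space of sections of $\mathcal O(n-a)$, and put $u_j=\dim U_j$. Then $u_0\le b$, and $w_j=u_j$ for $j\ge a$ by Lemma 1. By Lemmas 2 and 3, the $u_j$ decrease strictly until they vanish.

Call $j$ *short* if $u_{j+1}=u_j-1>0$. The next lemma is where flatness enters.

**Lemma 4.** Let $U'\subset U$ be the kernel of the map $U\to W/PU$, $E\mapsto\nabla(PE)$, which is linear over functions of $t$. If $j$ is short, then
$$u_{j+1}-\dim U'_{j+1}\ge\min(a,u_{j+1}).$$
Hence, if $a<b$,
$$\sum_{j\ \mathrm{short}}\min(a,u_{j+1})\le\dim W/PU\le\binom{a+1}2. \tag{5}$$

*Proof.* Extend an element $\ell^{j+1}E\in U'$ to a section of the same form over the disc. By (2),
$$\nabla(P\ell^{j+1}E)\equiv-(j+1)\ell^j\,\theta_P(\ell)E\pmod{\ell^{j+1}}. \tag{6}$$
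The left side lies in $PU$. Therefore $\theta_P(\ell)\,U'_{j+1}\subset P\,U_j$ on $L$.

If $j$ is short, Lemmas 2 and 3 give
$$U_{j+1}=\sigma H^0(\mathcal O_L(k)),\qquad U_j=\sigma H^0(\mathcal O_L(k+1)),\qquad k=u_{j+1}-1.$$
Since $P$ and $\theta_P(\ell)$ are coprime on $L$, we get $U'_{j+1}\subset\sigma PH^0(\mathcal O_L(k-a))$. This proves the first inequality. Summing it and using $\dim U/U'\le\dim W/PU$ and (4) proves (5). ∎

**Proposition 5.** For all $j$, one has $w_j\le(n+1-2j)_+$.

*Proof.* By (3), we may assume $a<b$ and $j\ge a$. The numbers $u_{i+1}$, for short $i$, are distinct positive integers. So (5) allows at most $a$ short indices. If $u_j>0$, it follows that
$$w_j=u_j\le b-2j+a=n+1-2j. \qquad∎$$

Summing over $j$ proves the inequality in Theorem A. For Theorem B we need to know what happens near equality.

**Proposition 6.** Suppose $\dim W\ge T+3$. Then $d\ge7$. If $a\ge2$, then
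$$w_j=s_j=n+1-2j\qquad(j=0,1,2).$$
If $a=2$, then moreover $b=3$ and $W=I_n$.

*Proof.* By Proposition 5, the equality $w_j=n+1-2j>0$ holds for at least three indices. Choose such an index $j\ge2$. In particular $n\ge4$. Assume now that $a\ge2$.

Suppose $j<a$. Then $a\ge3$ and $W_j=N_j$. This space has generic rank at least two, because $n+1-2j>b-j$. Lemmas 2 and 3 and (3) give $w_i=s_i=n+1-2i$ for all $i\le j$.

Suppose $j\ge a$. Then $a<b$, $u_0=b$, and there are exactly $a$ short indices. So equality holds throughout (4) and (5). In particular $s_{a-1}=b-a+2$, and there is a form $Q\in I_b$ not divisible by $P$.

The forms $P,Q$ are coprime. Otherwise, dividing $P\theta_Q-Q\theta_P$ by their common factor would give a nonzero syzygy with coefficients of degree at most $n+1$. Counting dimensions now gives $I_n=(P,Q)_n$.

As $\ell$ is a nonzerodivisor modulo $(P,Q)$, we have $I_n\cap\ell^iR\subset PR$ for $i\ge a$. The computation (6) then shows that every element of $U$ divisible by $\ell^{a+1}$ lies in $U'$. By Lemma 4, no $i\ge a$ is short.

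Thus $u_i=b-i$ for $i\le a$, and (5) reads
$$\sum_{i=1}^a\min(a,b-i)\le\binom{a+1}2 .$$
Since $a\ge2$, this forces $b=a+1$. Hence $U=R_{n-a}$ and $W=I_n$. Equality in (4), together with (3), gives $s_i=n+1-2i$ for $i\le a$. ∎

**In Sections 4 and 5, $W$ is the fixed part, and we assume $\dim W\ge T+3$.** We derive a contradiction, first for $a\ge2$ and then for $a=1$.

## 4. The case $a\ge2$

### Step 1. A rank two bundle

Since $s_1=n-1>b-1$, the space $N_1$ has generic rank at least two. Since $s_0=s_1+2$, Lemma 2 shows that $N_0=VN_1$ has generic rank exactly two.

Let $\mathcal E\subset\mathcal S$ be the saturation of the subsheaf generated by $I_n$. It is reflexive, hence a rank two bundle, and $H^0(\mathcal E(-j))=I_{n-j}$ for $j\ge0$. The space $N_1$ generically generates $\mathcal E(-1)|_L$. Thus
$$\mathcal E|_L=\mathcal O(e_1)\oplus\mathcal O(e_2),\qquad e_1,e_2\ge1,$$
and $c_1(\mathcal E)\ge s_0-2=n-1$.

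The bundle $\mathcal E$ is the kernel of a nonzero map $\mathcal S\to\mathcal O(2n-c_1(\mathcal E))$. This map extends to $\mathcal O(n)\oplus\mathcal O(n+1)^3$, because line bundles on $\mathbb P^2$ have no $H^1$. It is not a multiple of the projection to $\mathcal O(n)$, since that projection is nonzero on $\mathcal E$. Hence $c_1(\mathcal E)=n-1$, and the map is
$$(A,\theta)\mapsto\theta(\lambda)-\nu A$$
for linear forms $\lambda\ne0$ and $\nu$.

Choose coordinates with $\lambda=z$, and put $G'=G-\nu F_z$. Then $\mathcal E$ is the syzygy bundle of $(G',F_x,F_y)$. Projection to $A$ gives
$$0\to\mathcal O(-1)\to\mathcal E\to\mathcal I_Z(n)\to0,\qquad \mathcal I_Z=(F_x,F_y):G'. \tag{7}$$
The scheme $Z$ is finite. It is nonempty, since otherwise (7) would split, contradicting $e_i\ge1$.

The restriction $H^0(\mathcal E(k))\to H^0(\mathcal E(k)|_L)$ is onto for $k=-2,-1$ by Proposition 6. By multiplication it is onto for all $k\ge-2$. Serre vanishing and descending induction give $H^1(\mathcal E(k))=0$ for $k\ge-3$. By duality,
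$$H^2(\mathcal E(-2-j))^*=H^0(\mathcal E(j-n))=I_j\qquad(j=1,2).$$
Castelnuovo–Mumford regularity now shows that $\mathcal E(-1)$ is globally generated, and that $\mathcal E(-2)$ is globally generated if $a\ge3$.

### Step 2. The vector fields vanish projectively at the points of $Z$

We claim that
$$\theta(p)\in\mathbb Cp\quad\text{for every }p\in Z\text{ and every local section }(A,\theta)\text{ of }\mathcal E. \tag{8}$$

Suppose $a=2$, so that $W=I_n$. For $A\in I_{n-1}$ and any constant linear form $\lambda$, the form
$$\nabla(\lambda A)=\lambda(\dot A-\operatorname{div}\theta_A)-\theta_A(\lambda)$$
lies in $I_n$ and hence vanishes at $p$. Taking all $\lambda$ with $\lambda(p)=0$ gives $\theta_A(p)\in\mathbb Cp$. Global generation of $\mathcal E(-1)$ proves (8).

Suppose $a\ge3$. By (7), $Z$ is the zero scheme of a section of $\mathcal E(1)$, a bundle with determinant $\mathcal O(n+1)$. Grothendieck residues define a functional
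$$\eta=\sum_{p\in Z}\eta_p:H^0(\mathcal O_Z(n-2))\to\mathbb C.$$
Every $\eta_p$ is nonzero by local duality, and $\eta(R_{n-2})=0$ by the residue theorem [GH, Ch. 5].

Let $A\in I_{n-2}$. If $\ell^2A\in W$, extend it to a section of this form over the disc. Then
$$\nabla(\ell^2A)=\ell^2(\dot A-\operatorname{div}\theta_A)-2\ell\,\theta_A(\ell)$$
vanishes on $Z$, so $\eta(\theta_A(\ell)/\ell)=0$. The same equality holds if $A\in\ell I_{n-3}$, since $\theta_A(\ell)/\ell$ is then a polynomial. Because $w_2=s_2$, these two kinds of elements span $I_{n-2}$. Therefore
$$\sum_{p\in Z}\eta_p\bigl(\theta_A(\ell)/\ell\bigr)=0$$
for all $A\in I_{n-2}$ and general $\ell$.

The summand indexed by $p$ is a rational function on the dual plane, with poles only along $\ell(p)=0$. So each summand is constant.

Take affine coordinates $\xi_1,\xi_2$ centred at $p$, and compare $\ell=1+\alpha\xi_1+\beta\xi_2$ with $\ell=1$. We get $\eta_p\bigl(\theta_A\log(1+\alpha\xi_1+\beta\xi_2)\bigr)=0$. Expanding in $\alpha,\beta$ yields
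$$\eta_p(\theta_A(\psi))=0\qquad\text{for all }A\in I_{n-2},\ \psi\in\mathbb C[[\xi_1,\xi_2]]. \tag{9}$$
A vector field that is nonzero at the origin acts surjectively on formal power series. Since $\eta_p\ne0$, it follows that $\theta_A(p)\in\mathbb Cp$. Global generation of $\mathcal E(-2)$ proves (8).

### Step 3. The critical values are constant

Fix $p\in Z$. A local basis of $\mathcal E$ gives a $2\times3$ matrix with columns $A,\theta(x),\theta(y)$. By the Hilbert–Burch theorem, its minors are $G',F_x,F_y$ up to units.

Suppose $z(p)=0$, say $p=(1:0:0)$. By (7) and (8), the columns $A$ and $\theta(y)$ vanish at $p$. So $F_x\in\mathfrak m_p^2$. But $F_{xz}(p)=(d-1)F_z(p)\ne0$, because $F_x(p)=F_y(p)=0$. This is a contradiction.

Thus $z(p)\ne0$. Since $\theta(z)=\nu A$ vanishes at $p$, (8) shows that the whole matrix vanishes there. Hence
$$F_x,\ F_y,\ G'\in\mathfrak m_p^2. \tag{10}$$

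Put $h=F(x,y,1)$. Then $h-h(p)\in\mathfrak m_p^3$, and $h(p)\ne0$ by smoothness. This holds along a holomorphic section $p=p(t)$, so $\dot h$ is constant modulo $\mathfrak m_p^2$. Euler's formula gives $F_z\equiv d\cdot h(p)\pmod{\mathfrak m_p^2}$. Now $G'=\dot h-\nu F_z\in\mathfrak m_p^2$ forces $\nu=\nu_0(t)z$.

The form $G'$ vanishes at every critical point of $h$. At points of $Z$ this follows from (10), and at the other critical points it follows from the definition of $Z$. So every critical value $c(t)$ satisfies $\dot c=d\,\nu_0c$. After rescaling $F$ by a function of $t$, the finite set $\Sigma$ of critical values of $h$ is independent of $t$.

### Step 4. The curves are cyclic covers of a line

For each $t$, the curves $F=cz^d$ form a smooth family over the fixed curve $\mathbb C\setminus\Sigma$. Its fibre at $c=0$ is $C_t$.

By the Parshin–Arakelov theorem [Ar], a fixed smooth algebraic curve carries only finitely many non-isotrivial smooth families of curves of genus $g\ge2$. Since $C_t$ varies in moduli, our pencil is isotrivial for all but countably many $t$. For such $t$, Griffiths' criterion gives $z^dR_n\subset J$. Macaulay duality then gives $z^d\in J$.

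Write $z^d=\lambda_1F_x+\lambda_2F_y+\lambda_3F_z$ with linear forms $\lambda_i$. Reducing modulo $\mathfrak m_p^2$ shows that $\lambda_3=z/(d\cdot h(p))$. By Euler's formula, $h_0=h-h(p)$ therefore satisfies $Y(h_0)=h_0$ for an affine vector field $Y$.

The field $Y$ vanishes at $p$. Otherwise $h_0=0$ would be singular along the integral curve through $p$, whereas $h$ has finitely many critical points. Move $p$ to the origin, and replace $Y$ by its semisimple part $\alpha x\partial_x+\beta y\partial_y$. Every monomial $x^iy^j$ of $h_0$ then satisfies $\alpha i+\beta j=1$.

Suppose $\alpha\ne\beta$. Then no two monomials of $h_0$ have the same degree. Smoothness at infinity requires one of $x^d,x^{d-1}y,x^{d-1}$ to occur in $h_0$, and likewise with $x,y$ interchanged. Up to this interchange, $h_0$ contains
$$\{x^d,\ y^{d-1}\}\quad\text{or}\quad\{x^{d-1}y,\ y^{d-1}\}.$$
In either case, no further nonnegative lattice point lies on the line $\alpha i+\beta j=1$. Each case gives a single isomorphism class of curves, so it occurs for only countably many $t$.

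Hence $h_0$ is homogeneous for all but countably many $t$, and so for all $t$. After translating and rescaling the coordinates,
$$F=\phi_t(x,y)+z^d. \tag{11}$$

### Step 5. Galois conjugation

For any non-isotrivial family of the form (11), the ideal $(\phi_x,\phi_y):\dot\phi$ of $\mathbb C[x,y]$ is Gorenstein with socle degree $n-1$. It has codimension two, so it is a complete intersection $(P,Q)$. The degrees of $P,Q$ are $a\le b$, with $a+b=n+1$, and these two forms generate $I$ in degrees at most $n$.

We claim that $b\le a+1$ in our situation. For $a=2$ this is Proposition 6. Suppose $a\ge3$ and $b\ge a+2$.

In the coordinates (11), the field $\theta_P$ involves only $x,y$, and $Z$ is defined by $P,Q$. The nonzero functional $\eta$ on $\mathbb C[x,y]/(P,Q)$ vanishes in degrees at most $n-2$. It is therefore the socle functional. Apply (9) with $A=EP$, where $E\in\mathbb C[x,y]_{b-3}$, and with $\psi=x,y$. By duality, $\theta_P(x)$ and $\theta_P(y)$ lie in $(P,Q)$. They have degree $a+1<b$, so $P$ divides $\theta_P$. This contradicts Lemma 1 and proves the claim.

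The group $\mu_d$ acts through $z\mapsto\zeta z$. It acts by $\zeta^k$ on the forms $\omega_A$ with $A\in z^{k-1}\mathbb C[x,y]$. Let $m_k$ be the dimension of the corresponding eigenspace of $W$. Since $W\subset(P,Q)_n$ and $b-a\le1$,
$$m_k\le(a+1-k)_++(b+1-k)_+=(d-2k)_+\qquad(1\le k<d).$$

The representation $W\oplus\overline W$ is rational. Hence $m_k+m_{d-k}$ has the same value for all $k$ prime to $d$. One of $(d-1)/2$, $d/2-1$, $d/2-2$ is an integer $k$ prime to $d$. For this $k$ we obtain $m_1=m_k\le4$. Therefore
$$\dim W\le4+\sum_{k\ge2}(d-2k)_+=4+T-\lceil n/2\rceil\le T+2,$$
a contradiction.

## 5. The case $a=1$

Choose coordinates with $P=x$, and write
$$\theta:=\theta_P=(q+x\mu+x^2\mu')\partial_x+Y_0+xY_1+x^2Y_2 .$$
Here $q,\mu,\mu'$ are forms in $y,z$ of degrees $2,1,0$. Each $Y_i$ is a vector field in $y,z$ with coefficients of degree $2-i$. Put
$$v=\partial_t-\theta/x,\qquad \mathcal LA=\dot A-\operatorname{div}(A\theta/x).$$
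The field $v$ kills $F$ and commutes with the Euler field. The Lie derivative of the relative form $\omega_A$ along $v$ is $\omega_{\mathcal LA}$. By (2), $\nabla A=\mathcal LA$ whenever $x\mid A$.

For a form $E$ in $y,z$, direct computation gives
$$\mathcal L(x^iE)=-(i-1)qE\,x^{i-2}-\bigl(\operatorname{div}(EY_0)+i\mu E\bigr)x^{i-1}+(*)\,x^i-Y_2(E)\,x^{i+1}. \tag{12}$$
Here and below, $(*)$ denotes a coefficient whose value is not needed.

Let $X_i\subset\mathbb C[y,z]_{n-i}$ be the space of coefficients of $x^i$ in elements of $W\cap x^iR$. Then $\dim W=\sum_i\dim X_i$, and $\dim X_0\le1$ by (4).

If $X_0=\mathbb CQ\ne0$, then $Q\in I_n$. The field $x\theta_Q-Q\theta$ is a nonzero syzygy with coefficients of degree $n+2$. Hence
$$x\theta_Q-Q\theta=\operatorname{Jac}(F,\lambda,\,\cdot\,) \tag{13}$$
for a linear form $\lambda\neq0$, where $\operatorname{Jac}$ denotes the Jacobian determinant. The field on the right is divergence free.

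### Step 1. The form $q$ is nonzero

Suppose $q=0$. By (12), the operator $D_iE=\operatorname{div}(EY_0)+i\mu E$ maps $X_i$ to $X_{i-1}$. By Lemma 1, $Y_0$ is not proportional to $y\partial_y+z\partial_z$. The ratio of two nonzero elements of $\ker D_i$ is killed by both fields, so $\dim\ker D_i\le1$.

If $X_0=0$, this gives $\dim W\le\sum_{i=0}^n\min(i,n+1-i)=T$. So $X_0\ne0$.

Apply (13) to $x$ and set $x=0$. This gives $\operatorname{Jac}(F,\lambda,x)|_{x=0}=0$, which leaves two cases.

*Case (i): $\lambda$ is a multiple of $x$.* The field $x^{-1}\operatorname{Jac}(F,x,\cdot)$ is divergence free, so $\nabla=\mathcal L$ on all of $W$. The local flow of $v$ therefore preserves every flat section of $W$.

It follows that the Abel–Jacobi images of the curves $C_t$ in the fixed abelian variety $W^*/\text{periods}$ are translates of one curve. Its normalization $C'$ has genus at least $\dim W$. For general $t$, the map $C_t\to C'$ has degree at least two, by non-isotriviality.

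If the degree is at least three, Hurwitz's formula gives $g(C')\le1+n(n+3)/6\le T+1$. If the degree is two, the covering involution is linear, as is every automorphism of a smooth plane curve of degree at least four. In suitable coordinates it is $x\mapsto-x$, with $F$ even in $x$. The invariant forms are the $\omega_A$ with $A$ odd in $x$, so $g(C')=T$. Both conclusions contradict $\dim W\ge T+3$.

*Case (ii): $\lambda$ is not a multiple of $x$.* We may take $\lambda=z$. Then $F=cz^d+xF_1(y,z)+\cdots$, and $F_1(1,0)\ne0$ by smoothness.

Reducing (13) modulo $x$ gives $Y_0=\beta\partial_y$ with $Q\beta=\pm F_1$. So $\beta(1,0)\ne0$. The coefficient of $x$ in $\theta(F)=xG$, evaluated at $(y,z)=(1,0)$, gives $\mu(1,0)=-(d-1)\beta(1,0)$.

If $E\in X_i$ has degree $m$ in $y$, then $D_i$ multiplies its leading coefficient by
$$\beta(1,0)\bigl(m+2-i(d-1)\bigr).$$
This is nonzero for $i\ge1$, since $m+2\le d-2$. All $D_i$ are thus injective, and $\dim W\le n+1\le T+2$. This is again a contradiction.

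### Step 2. The curves have an involution

We now have $q\ne0$. By (12), $qX_i\subset X_{i-2}$ for $i\ge2$. Hence there is an integer $e$ such that $X_{2k}$ has dimension one for $k<e$ and is zero for $k\ge e$. Moreover
$$X_0=q^kX_{2k}\qquad(k<e). \tag{14}$$

Call $k$ *full* if $X_{2k+1}=\mathbb C[y,z]_{n-2k-1}$. The dimensions of these ambient spaces add up to $T$. So $e\ge3$, and at most $e-3$ indices are not full. In particular, at least two indices $k\le e-2$ are full, and at least one index $k\le e-3$ is full. For all of these, $n-2k-1\ge1$.

We use the following observation. Let $Y$ be a rational vector field and $\sigma$ a rational function in $y,z$.

> (†) If $Y(E)+\sigma E$ is a polynomial for every form $E$ of some degree $m\ge1$, then $zY(y)-yY(z)$ is a polynomial.

Indeed, taking $E=yz^{m-1}$ and $E=z^m$ shows that $z^{m-1}(zY(y)-yY(z))$ is a polynomial. The same holds with $y^{m-1}$ in place of $z^{m-1}$.

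*Elimination of $Y_0$ and $\mu$.* Put $\tau=\mu/q+Y_0(q)/q^2$. For odd $i$ and $A=x^iE+x^{i+1}E'+\cdots$, define
$$\delta_i(A)=E'+\operatorname{div}(EY_0/q)+\tfrac{i+2}3\,\tau E .$$
Formula (12) gives
$$\delta_{i-2}(\mathcal LA)=-iq\,\delta_i(A)\quad(i\ge3),\qquad \mathcal LA|_{x=0}=-q\,\delta_1(A)\quad(i=1).$$
If $A\in W$ and $i=2k+1$, iteration gives $q^{k+1}\delta_i(A)\in X_0$. By (14),
$$\delta_{2k+1}(A)\in X_{2k+2}\qquad(k\le e-2). \tag{15}$$
In particular $\delta_{2k+1}(A)$ is a polynomial.

Apply (†) for a full $k\le e-2$. It gives
$$Y_0/q=Y_*+\rho\,(y\partial_y+z\partial_z),$$
where $Y_*$ has constant coefficients and $\rho$ is rational and homogeneous of degree $-1$. By (15) again, $(n-2k)\rho+\frac{2k+3}3\tau$ is a polynomial. It is homogeneous of degree $-1$, so it vanishes. Two different full values of $k$ give $\rho=\tau=0$.

The linear change $(y,z)\mapsto(y,z)-xY_*$ makes $Y_0=0$ and leaves the $X_i$ unchanged. Repeating the argument in the new coordinates gives $\tau=0$, and so $\mu=0$.

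*Elimination of $Y_2$.* Take a full $k\le e-3$ and put $i=2k+1$. Now (15) says that $E'\in X_{2k+2}$, so we can remove $E'$ by subtracting an element of $W$. Thus every form $E$ of degree $n-i$ occurs in an element
$$A=x^iE+(*)\,x^{i+2}+x^{i+3}E''+\cdots\in W .$$
For elements of this shape, define
$$\epsilon_i(A)=E''+\frac{Y_2(E)}{3q}+\frac{i-1}{15}\,\frac{Y_2(q)}{q^2}E .$$
By (12), $\mathcal L$ preserves this shape while lowering $i$ by two, and
$$\epsilon_{i-2}(\mathcal LA)=-(i+2)q\,\epsilon_i(A)\quad(i\ge3),\qquad \mathcal L^2A|_{x=0}=3q^2\epsilon_1(A)\quad(i=1).$$
So $q^{k+2}\epsilon_i(A)\in X_0$, and $\epsilon_i(A)$ is a polynomial by (14). By (†), $q$ divides the linear form $zY_2(y)-yY_2(z)$. Hence $Y_2=0$.

The remaining linear field $\mu'x\partial_x+Y_1$ is removed by a $t$-dependent change of coordinates in $GL_1\times GL_2$. We are left with $\theta=q\partial_x$, that is, $x\dot F=qF_x$. Comparing coefficients of $x$ gives
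$$F=\sum_k\phi_k(y,z)\,x^{2k},\qquad \dot\phi_0=2q\phi_1. \tag{16}$$
Since $C_t$ is smooth and $F$ is even in $x$, the form $\phi_0$ is squarefree.

Let $W^+\subset W$ consist of the polynomials even in $x$. It is a flat subbundle of rank $e\ge3$, and $W^+\oplus\overline{W^+}$ is defined over $\mathbb Q$.

### Step 3. The form $q$ can be made independent of $t$

By (13), $qQ=D\phi_0$ for a nonzero vector field $D$ in $y,z$ whose coefficients depend only on $t$. By uniqueness of $\theta_Q$,
$$\theta_Q=\bigl(qQ\,\partial_x+F_xD-(DF)\partial_x\bigr)/x .$$
Consequently, if $A\in W$ and $A|_{x=0}=c(t)Q$, then
$$\nabla A=\mathcal LA-c(t)\,\frac{DF}{x^2}. \tag{17}$$

Take $A=Q+x^2Q_1+\cdots\in W^+$. Then (17) gives
$$\dot Q-qQ_1-D\phi_1\in\mathbb CQ.$$
By (14), $q^2\mid Q$. Hence $q\mid D\phi_1$ and $q^3\mid D\phi_0$. Differentiating the latter relation and using (16) gives
$$\dot D\phi_0+2D(q\phi_1)\equiv0\pmod{q^2}. \tag{18}$$
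Applying $D$ to (18) gives $\phi_1D^2q\equiv0\pmod q$.

The scalar $D^2q$ is nonzero. Otherwise, in coordinates with $D=\partial_y$, we would have $z\mid q$. This would give $z^3\mid\partial_y\phi_0$ and so $z^3\mid\phi_0$, which is impossible.

Thus $q\mid\phi_1$, and (18) gives $q\mid\dot D\phi_0$. At a zero of $q$, both $D$ and $\dot D$ annihilate the nonzero gradient of $\phi_0$. They are therefore proportional. After rescaling $Q$ and making a constant change of coordinates, $D=\partial_y$. Then $q(1,0)\ne0$.

Set $z=1$. Choose a quadratic $\kappa(y,t)$ with $\dot\kappa=2q$, and put $w=x^2+\kappa$. Since $v(w)=v(y)=v(F)=0$, we have
$$F=\Phi(w,y)$$
for a polynomial $\Phi$ independent of $t$. It has finitely many critical points, because $F_x,F_y$ have finitely many common zeros.

If $y(t)$ is a root of $q$, then $\phi_1$ and $\partial_y\phi_0$ vanish there. So $(\kappa(y(t),t),y(t))$ is a critical point of $\Phi$. The roots of $q$ are therefore constant. After reparametrizing the disc and choosing $\kappa$ anew, we may assume that $q=q(y)$ is independent of $t$ and that
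$$F=\Phi\bigl(x^2+2tq(y),\,y\bigr).$$

### Step 4. Roots of unity

Put $\pi=x^2/q+2t$ and $\Psi(\pi,y)=\Phi(\pi q(y),y)$, so that $\phi_0=\Psi(2t,y)$.

The polynomial $\Psi$ has degree $d$ in $y$, since $q$ has degree two and $z\nmid F$. It is also irreducible. Indeed, $\Phi$ is irreducible, and the substitution $w=\pi q$ is invertible where $q\neq0$. Moreover $q$ is coprime to $\phi_0$, because $q\mid\partial_y\phi_0$ and $\phi_0$ is squarefree.

Let $y_1(\pi),\dots,y_d(\pi)$ be the local roots of $\Psi$ near $\pi=2t$, and choose square roots $\gamma_i(\pi)=\sqrt{q(y_i(\pi))}$. Near its $i$-th point on the line $x=0$, the curve $C_t$ is parametrized by
$$\xi\longmapsto p_i(\xi)=\bigl(\xi\gamma_i(\pi),\ y_i(\pi)\bigr),\qquad \pi=\xi^2+2t .$$
In the coordinates $(\xi,t)$, we have $v=\partial_t-\xi^{-1}\partial_\xi$.

Let $\omega=\omega_A=-A\,dx/F_y$ be a flat section of $W^+$. By (17), its Lie derivative along $v$ is $c(t)\,d(1/x)$. Let $\Lambda_i(\xi,t)$ be the primitive of $\omega$ in the $i$-th chart that vanishes at $\xi=0$. It is odd in $\xi$, so
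$$v(\Lambda_i)=\frac{c(t)}{\xi\gamma_i}.$$
Since $v(\pi)=0$, the holomorphic function $\gamma_i\Lambda_i-\gamma_j\Lambda_j$ is odd in $\xi$ and killed by $v$. Its lowest order term in $\xi$ shows that it is zero. Thus
$$\gamma_i\Lambda_i=\gamma_j\Lambda_j. \tag{19}$$

Fix $t$. Form the fibre product of $\pi:C_t\to\mathbb P^1$ with itself. Let $\Gamma$ be the normalization of the component containing the arc $(p_i(\xi),p_j(\xi))$, with projections $\operatorname{pr}_1,\operatorname{pr}_2$. The ratio
$$\zeta_{ij}=\gamma_i/\gamma_j=(x\circ\operatorname{pr}_1)/(x\circ\operatorname{pr}_2)$$
is a rational function on $\Gamma$.

Take $\omega\ne0$, and continue (19) along a loop in $\Gamma$ on which $\operatorname{pr}_1^*\omega$ has a nonzero period. This exhibits $\zeta_{ij}$ as a ratio of two periods, so it is constant. Hence
$$\operatorname{pr}_2^*\omega=\zeta_{ij}\operatorname{pr}_1^*\omega\qquad\text{for all }\omega\in W^+ .$$
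The endomorphism $(\deg\operatorname{pr}_1)^{-1}\operatorname{pr}_{1*}\operatorname{pr}_2^*$ of $H^1(C_t,\mathbb Q)$ therefore acts on $W^+$ as the scalar $\zeta_{ij}$.

Let $K\subset\mathbb C$ be the $\mathbb Q$-algebra of those $\zeta$ for which the endomorphism $(\zeta,\bar\zeta)$ of $W^+\oplus\overline{W^+}$ is rational. Taking traces for $\zeta$ and $\zeta^2$ shows that $\zeta+\bar\zeta$ and $\zeta\bar\zeta$ are rational. So $K$ is a field of degree at most two over $\mathbb Q$. It contains at most six roots of unity, and it contains every $\zeta_{ij}$.

The Galois group of $\Psi$ over $\mathbb C(\pi)$ is transitive on the $y_k$. Since $q(y_i)=\zeta_{ij}^2\,q(y_j)$, multiplication by $\zeta_{ij}^2$ preserves the finite set $\{q(y_k)\}$. So every $\zeta_{ij}$ is a root of unity.

The ratios $q(y_i)/q(y_1)=\zeta_{i1}^2$ consequently take at most three values. As $q$ is quadratic and the $y_i$ are distinct, $d\le6$. This contradicts Proposition 6.

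The fixed part therefore has rank at most $T+2$, which proves the inequality in Theorem B.

## 6. Examples

**Equality in Theorem A.** We use abelian covers of the line with four branch points, a source of unitary summands exploited in [CD] and [Lu]. Write $d=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$, and take
$$F=z^d+x^\varepsilon\bigl(x^{2m}+tx^my^m+y^{2m}\bigr).$$
The general member is smooth. At $t=0$, the monomial $\dot F=x^{m+\varepsilon}y^m$ is not in $J$, so the family is non-isotrivial. By the first paragraph of Section 4, Step 5,
$$\dim R_n/I_n=\dim\mathbb C[x,y]/(P,Q)=ab\le T .$$

The group $\mu_d\times\mu_m$ acts by scaling $z$ and $y$. The quotient map is $(y/x)^m:C_t\to\mathbb P^1$, which has four branch points. Hence every character space $H_\chi\subset H^1(C_t,\mathbb C)$ has dimension at most two.

For general $t$, the map $H_\chi^{1,0}\to H_\chi^{0,1}$ induced by $\nabla$ is therefore either zero or injective. So $I_n$, the sum of the kernels, is the sum of those $H_\chi^{1,0}$ that are flat. After semistable reduction,
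$$u_f=\dim I_n\ge g-T=\lfloor (d-1)^2/4\rfloor .$$
This completes the proof of Theorem A.

**Equality in Theorem B for $d=6$.** In the same family with $d=6$, all characters take values in $\mathbb Q(\sqrt{-3})$. The space $I_n\oplus\overline{I_n}$ is a conjugation-invariant sum of character spaces, so it is defined over $\mathbb Q$. Its monodromy preserves a lattice and a definite Hermitian form, and is therefore finite. After a finite base change this space is monodromy invariant, and $q_f=6=T+2$. Here $g=10$, so $q_f>(g+1)/2$.

**The lower bound in Theorem B.** Choose a polynomial $\Phi$ such that $\Phi(x^2,y,z)=0$ is a smooth plane curve of degree $d$. One can take $x^d+y^d+z^d$ for even $d$, and $x^{d-1}z+y^d+z^d$ for odd $d$. Put
$$F=\Phi(x^2+2ty^2,\,y,\,z).$$
Then $x\dot F=y^2F_x$. If $\dot F$ were in $J$, uniqueness of $\theta_x$ would force $x$ to divide $y^2\partial_x$. So the family is non-isotrivial.

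The quotient of $C_t$ by $x\mapsto-x$ is the fixed curve $\{\Phi=0\}\subset\mathbb P(2,1,1)$, which has genus $T$. Its holomorphic forms pull back to the total space and remain independent on the fibres. Hence $q_f\ge T$. This completes the proof of Theorem B. ∎
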